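\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\def\CP{\mathbb{CP}}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}
\sloppy

\title{The Rigidity of Conformally K\"ahler\\ Einstein-Maxwell Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many compact solutions of the Einstein-Maxwell equations are conformally K\"ahler. We ask whether this property survives when a solution is deformed arbitrarily. We show that the Nijenhuis tensor attached to the Maxwell field solves a linear elliptic equation, and deduce a curvature condition which forces a solution to be conformally K\"ahler. We then determine the entire component of the moduli space of $S^2\times S^2$ that contains the K\"ahler solutions, and prove a corresponding result for $S^2$-bundles over surfaces of positive genus. In particular, LeBrun's solutions on the higher even Hirzebruch surfaces cannot be deformed to K\"ahler ones.
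\end{abstract}

A Riemannian metric $h$ on a compact, connected, oriented $4$-manifold $M$ is called \emph{Einstein-Maxwell} if some harmonic $2$-form $F=F^++F^-$ satisfies
\begin{equation}\label{em}
\mathring r=-2F^+\circ F^- .
\end{equation}
Here $\mathring r$ is the trace-free Ricci tensor, and the self-dual and anti-self-dual parts $F^\pm$ are composed as endomorphisms of $TM$. The scalar curvature of such a metric is constant. We give the set of these metrics the $C^\infty$ topology, and let $\mathscr M(M)$ denote its quotient by diffeomorphisms and rescalings. The cohomology class of $F$ is not held fixed.

Complex geometry is a rich source of solutions. Every constant-scalar-curvature K\"ahler (cscK) metric is one \cite{leb08}. More generally, if $g$ is K\"ahler and $f>0$ is a Killing potential, then $f^{-2}g$ is a solution as soon as its scalar curvature is constant \cite{acg,leb14}. In this way LeBrun \cite{leb14,leb15} obtained a family of solutions on each Hirzebruch surface $\Sigma_k$, and so infinitely many families on $S^2\times S^2$ and on $\CP_2\#\overline{\CP}_2$. He suggested that these families may lie in different components of the moduli space. He proved a result of this kind with the class $[F^+]$ held fixed, by showing that the normalized Einstein-Hilbert action is then constant on components. The action is no longer constant once the class is allowed to move.

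The theory of conformally K\"ahler solutions has since been developed extensively \cite{am,fo,kt,lah,vds}, but it takes the complex structure to be integrable from the start. To identify a component of $\mathscr M(M)$, one must also know whether a path of solutions can leave the conformally K\"ahler class. Our first result gives a Riemannian condition which prevents this.

\begin{main}\label{A}
Let $(h,F)$ solve the Einstein-Maxwell equations on a compact oriented $4$-manifold. If the self-dual Weyl curvature of $h$ satisfies
$$3\,\langle W^+F^+,F^+\rangle>|\mathring r|\,|F^+|^2$$
at every point, then $h$ is conformal to a K\"ahler metric with K\"ahler form $F^+$.
\end{main}

When $\mathring r=0$, this is LeBrun's characterization \cite{lebharm} of the conformally K\"ahler Einstein metrics on del Pezzo surfaces. For a K\"ahler metric, the hypothesis says that the Ricci curvature is positive. However, the equation behind Theorem \ref{A} also controls solutions whose curvature has no sign.

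\begin{main}\label{B}
Let $h_0$ be either a cscK metric on a rational or ruled surface, not necessarily minimal, or a conformally K\"ahler Einstein metric of positive scalar curvature on a compact complex surface. Then every Einstein-Maxwell metric sufficiently close to $h_0$ is conformally K\"ahler.
\end{main}

This applies, for example, to the Page metric \cite{page} and the Chen-LeBrun-Weber metric \cite{clw}. On $S^2\times S^2$ we can pass from local to global information.

\begin{main}\label{C}
The component of $\mathscr M(S^2\times S^2)$ containing the standard Einstein metric consists exactly of the products of two round spheres and the non-K\"ahler solutions on $\CP_1\times\CP_1$ found in \cite{leb14}. Thus it contains no other Einstein metric, and none of the solutions constructed in \cite{leb15} on $\Sigma_2,\Sigma_4,\ldots$
\end{main}

The two arcs which make up this component meet at the product whose factors have areas in the ratio $2:1$. Over a base of positive genus there is no such branching.

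\begin{main}\label{D}
Let $M$ be an oriented $S^2$-bundle over a closed oriented surface of positive genus. Then the locally symmetric K\"ahler metrics on $M$ form a union of connected components of $\mathscr M(M)$.
\end{main}

For the remaining Hirzebruch surfaces, recall that \cite{leb15} provides a \emph{first family} of solutions, with one member in each K\"ahler class of each $\Sigma_k$, $k\ge1$. On $\Sigma_1$ there is also a \emph{second family}. It occurs in the classes with $u/v>9$, where $u$ and $v$ are the areas of a line and of the exceptional curve.

\begin{main}\label{E}
Each of the following solutions has a neighborhood in which every Einstein-Maxwell metric is conformally K\"ahler, for a suitable orientation:
\begin{enumerate}
\item[(i)] the members of the first family on $\Sigma_1$ with $u/v\le 9$;
\item[(ii)] all members of the second family on $\Sigma_1$;
\item[(iii)] for any $k\geq 1$, the members of the first family on $\Sigma_k$, apart from those lying over a discrete set of rays in the K\"ahler cone.
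\end{enumerate}
\end{main}

These results do not settle LeBrun's suggestion in full. They separate the solutions on $\Sigma_0$ from all the other families, but do not separate those families from one another. To do that by the present method, one would have to exclude the exceptional rays in (iii), and also treat the less symmetric solutions of \cite{fo,vds}.

Our argument descends from the integral formula of Sekigawa \cite{sek}, which Dr\u aghici \cite{dra} adapted to almost-K\"ahler $4$-manifolds with $J$-invariant Ricci tensor. Its closest ancestor is \cite{lebharm}, from which we take both the conformal rescaling and the weight $f^{-1}$. For Einstein metrics, related rigidity theorems appear in \cite{aa,bgl,koi,ls,wu}. The proof in \cite{lebharm} starts from the equation $\delta W^+=0$, which Einstein-Maxwell metrics generally fail to satisfy. Our choice of unknown also has a precedent in Chandrasekhar's treatment \cite[Ch.~11]{cha} of Kerr-Newman perturbations in a frame aligned with the Maxwell field.

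\section{An Equation for the Nijenhuis Tensor}

Our norms are such that $|e^1\wedge e^2|=1$ and $|\mathring r|^2=\sum\mathring r_{jk}^2$ in an orthonormal frame. Inner products of complex tensors are Hermitian, and linear in the first slot. The curvature operator $\mathcal R$ is normalized so that its $\Lambda^+\to\Lambda^+$ block is $W^++s/12$.

Let $\omega$ be a closed self-dual $2$-form on $(M,h)$ which has no zeros. There is a unique conformal metric $g=f^2h$ with $|\omega|_g^2=2$, and then $\omega=g(J\cdot,\cdot)$ for an almost-complex structure $J$. From now on, norms and curvatures without a subscript refer to $g$. Locally, write
$$\omega=\tfrac i2(\theta^1\wedge\bar\theta^1+\theta^2\wedge\bar\theta^2),\qquad \Phi=\theta^1\wedge\theta^2,$$
where the $\theta^j$ have type $(1,0)$. Then $\omega,\Phi,\bar\Phi$ form an orthogonal basis of $\Lambda^+\otimes\mathbb C$, with $|\Phi|^2=4$. If $\eta,\xi$ are $(0,1)$-forms and $S$ is a trace-free $J$-invariant symmetric tensor, one checks by diagonalizing $S$ that
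\begin{equation}\label{alg}
i\bar\xi\wedge\eta\wedge\omega=\langle\eta,\xi\rangle\,d\mu,\qquad
i\bar\xi\wedge\eta\wedge S(J\cdot,\cdot)=-\langle S\eta,\xi\rangle\,d\mu .
\end{equation}

The Levi-Civita connection on $\Lambda^+$ takes the form
\begin{equation}\label{conn}
\nabla\omega=\tfrac12(\bar\nu\otimes\Phi+\nu\otimes\bar\Phi),\qquad
\nabla\Phi=-\nu\otimes\omega+i\tau\otimes\Phi
\end{equation}
for a complex $1$-form $\nu$ and a real $1$-form $\tau$. Its curvature sends $\Phi$ to $i\mathcal R(\omega)\otimes\Phi-i\mathcal R(\Phi)\otimes\omega$, so
\begin{equation}\label{curv}
d\nu-i\tau\wedge\nu=i\mathcal R(\Phi),\qquad
d\tau=\mathcal R(\omega)+\tfrac i2\,\nu\wedge\bar\nu .
\end{equation}
So far we have not used that $d\omega=0$. By \eqref{conn}, this condition says that $\nu$ has type $(0,1)$. Thus $\nu\otimes\bar\Phi$ is a global section of
$$\mathbb E=\Lambda^{0,1}\otimes\Lambda^{0,2}.$$
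It is essentially the Nijenhuis tensor of $J$, and it vanishes iff $\omega$ is parallel.

We will denote any section $\xi\otimes\bar\Phi$ of $\mathbb E$ simply by $\xi$. Its exterior covariant derivative decomposes as
$$D\xi:=d\xi-i\tau\wedge\xi=\xi_0\bar\Phi+\xi_1\omega+\xi_2\Phi+(D\xi)^-,$$
and we set
$$P\xi=\xi_0\bar\Phi+\xi_1\omega .$$
The symbol of $P$ at a real covector $\zeta\ne0$ records the exterior and interior products of $\xi$ with $\zeta^{0,1}$, so $P$ is elliptic. The coefficient $\xi_2$, on the other hand, involves no derivatives of $\xi$. Indeed, differentiating $\xi\wedge\bar\Phi=0$ gives $D\xi\wedge\bar\Phi+\xi\wedge\bar\nu\wedge\omega=0$, and hence
\begin{equation}\label{tors}
\xi_2=-\tfrac i4\langle\xi,\nu\rangle .
\end{equation}

Now suppose that the Ricci tensor of $h$ is $J$-invariant. Raising an index with $g$, we may regard $\mathring r_h$ as an endomorphism of $\Lambda^{0,1}$. Put
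\begin{equation}\label{defL}
w=\tfrac12\langle W^+\omega,\omega\rangle,\qquad V=\tfrac32w-\mathring r_h,\qquad
L=P^*f^{-1}P+f^{-1}V .
\end{equation}
Then $L$ is a self-adjoint elliptic operator on $\mathbb E$, with quadratic form
$$Q(\xi)=\int_M f^{-1}\left(|P\xi|^2+\langle V\xi,\xi\rangle\right)d\mu .$$

\begin{prop}\label{key}
If the Ricci tensor of $h$ is $J$-invariant, then $L\nu=0$.
\end{prop}

\begin{proof}
Equations \eqref{conn} and \eqref{curv} also hold for the metric $h$ and the frame $(f^{-2}\omega,f^{-2}\Phi)$, with some other forms $(N,T)$ in place of $(\nu,\tau)$. Let $\varphi=d\log f$. Skew-symmetrizing \eqref{conn} for both metrics gives
\begin{align*}
\bar N\wedge\Phi+N\wedge\bar\Phi&=-4\varphi\wedge\omega,\\
-(N-\nu)\wedge\omega+i(T-\tau)\wedge\Phi&=-2\varphi\wedge\Phi .
\end{align*}
The first equation determines $\beta:=N^{1,0}$ by
\begin{equation}\label{beta}
\beta\wedge\bar\Phi=-4\varphi^{0,1}\wedge\omega .
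\end{equation}
Choosing the coframe at a point so that $\varphi^{0,1}=c\,\bar\theta^1$, we find $\beta=2ic\,\theta^2$, and therefore $\beta\wedge\omega=\varphi^{0,1}\wedge\Phi$. The $(1,2)$ and $(2,1)$ parts of the second equation now give
\begin{equation}\label{NT}
N=\nu+\beta,\qquad iT=i\tau+\varphi^{1,0}-\varphi^{0,1}.
\end{equation}

Since $W^+$ is symmetric and trace-free, there are functions $\lambda_0,\lambda_1$ with
$$W^+\Phi=\lambda_0\bar\Phi+\lambda_1\omega-\tfrac w2\Phi,\qquad
W^+\omega=w\omega+\tfrac12(\lambda_1\bar\Phi+\bar\lambda_1\Phi).$$
By \eqref{curv}, $P\nu=i(\lambda_0\bar\Phi+\lambda_1\omega)$. Our hypothesis on the Ricci tensor means exactly that $\mathcal R_h(\Phi)$ is self-dual. Moreover, $W_h^+=f^2W^+$ as operators on $2$-forms. Writing $\kappa=s_h/(12f^2)$, we therefore have
\begin{align*}
\Xi&:=dN-iT\wedge N=P\nu+i\left(\kappa-\tfrac w2\right)\Phi,\\
\varrho&:=\mathcal R_h(f^{-2}\omega)=(w+\kappa)\omega+\tfrac12(\lambda_1\bar\Phi+\bar\lambda_1\Phi)+\mathring r_h(J\cdot,\cdot).
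\end{align*}
Because $dT=\varrho+\frac i2N\wedge\bar N$, differentiating the definition of $\Xi$ gives the Bianchi identity $d\Xi=iT\wedge\Xi-i\varrho\wedge N$.

Now let $\xi$ be any section of $\mathbb E$. The $3$-form $f^{-1}\bar\xi\wedge\Xi$ does not depend on the phase of $\Phi$, and so is globally defined. By \eqref{NT},
\begin{align*}
f\,d\big(f^{-1}\bar\xi\wedge\Xi\big)={}&\overline{D\xi}\wedge\Xi+i\bar\xi\wedge\nu\wedge\varrho\\
&-2\varphi^{0,1}\wedge\bar\xi\wedge\Xi+i\bar\xi\wedge\beta\wedge\varrho .
\end{align*}
For reasons of type, the second line equals
$$-2i\lambda_1\,\varphi^{0,1}\wedge\bar\xi\wedge\omega+\tfrac i2\lambda_1\,\bar\xi\wedge\beta\wedge\bar\Phi,$$
and this vanishes by \eqref{beta}. By \eqref{tors} and \eqref{alg}, the other two terms are
\begin{align*}
\overline{D\xi}\wedge\Xi&=\left[\langle P\nu,P\xi\rangle-\left(\kappa-\tfrac w2\right)\langle\nu,\xi\rangle\right]d\mu,\\
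i\bar\xi\wedge\nu\wedge\varrho&=\big[(w+\kappa)\langle\nu,\xi\rangle-\langle\mathring r_h\nu,\xi\rangle\big]d\mu .
\end{align*}
Stokes' theorem thus gives $\int f^{-1}(\langle P\nu,P\xi\rangle+\langle V\nu,\xi\rangle)\,d\mu=0$ for every $\xi$.
\end{proof}

Note that $L\nu=0$ is an exact equation, not a linearized one.

Theorem \ref{A} follows at once. Its hypothesis ensures that $\omega=F^+$ has no zeros. Self-dual and anti-self-dual forms commute as endomorphisms, so \eqref{em} makes $\mathring r_h$ $J$-invariant, with eigenvalues $\pm\frac12|\mathring r_h|_h$ relative to $h$. The eigenvalues of $V$ are then
$$\frac{1}{2f^2}\left(\frac{3\langle W_h^+\omega,\omega\rangle_h}{|\omega|_h^2}\mp|\mathring r_h|_h\right)>0,$$
and so $Q(\nu)=0$ forces $\nu=0$.

For deformations, much less than the positivity of $V$ is needed.

\begin{defn}
Let $h=f^{-2}g$ be an Einstein-Maxwell metric with $J$-invariant Ricci tensor, where $(g,J)$ is K\"ahler. We will call $h$ \emph{nondegenerate} if $\ker L=0$.
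\end{defn}

In this situation $w=s/6$, and
\begin{equation}\label{pot}
V=\frac s4-\mathring r_h,\qquad \mathring r_h=\mathring r+2f^{-1}[\nabla df]_0 .
\end{equation}
In particular $\nabla df$ is $J$-invariant, so that $f$ is a Killing potential.

\begin{prop}\label{open}
Suppose that $b_+(M)=1$ and that $h_0$ is nondegenerate. Then every Einstein-Maxwell metric $h$ sufficiently close to $h_0$ has the form $f^{-2}g$, where $(g,J)$ is K\"ahler and $f$ is a Killing potential. Moreover, $J\to J_0$ as $h\to h_0$.
\end{prop}

\begin{proof}
For each $h$, the self-dual harmonic forms make up a line. By Hodge theory, we can choose a generator $\omega_h$ which depends continuously on $h$ and equals the given K\"ahler form at $h_0$. For $h$ near $h_0$ it has no zeros, and so defines $g$, $f$ and $J$ as above. If $h$ is Einstein-Maxwell, then $F^+$ is a multiple of $\omega_h$, possibly zero. Hence $\mathring r_h$ is $J$-invariant, and $L_h\nu_h=0$.

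Identify the bundles $\mathbb E_h$ with $\mathbb E_{h_0}$ by projection. Then $L_h:H^2\to L^2$ tends in norm to the invertible operator $L_{h_0}$ as $h\to h_0$. Thus $L_h$ is injective for $h$ near $h_0$, and $\nu_h=0$.
\end{proof}

\section{Solutions near K\"ahler Metrics}

Suppose from now on that $g$ is K\"ahler. Then $\nu=0$, and $d\tau$ is the Ricci form $\rho$. If $p,q$ are the components of $\xi$ in a unitary frame, then
\begin{equation}\label{comp}
|P\xi|^2=|\nabla_{\bar1}q-\nabla_{\bar2}p|^2+\tfrac12|\nabla_1p+\nabla_2q|^2
=|\bar\partial\xi|^2+\tfrac12|\bar\partial^*\xi|^2 ,
\end{equation}
where $\nabla_1,\nabla_2$ are derivatives along unit $(1,0)$-vectors.

\begin{lem}\label{kah}
On a compact K\"ahler surface with Ricci tensor $r$, every section of $\mathbb E$ satisfies
\begin{gather}
\int\left(|P\xi|^2+\left\langle\left(\tfrac s4-\mathring r\right)\xi,\xi\right\rangle\right)d\mu=\int|(D\xi)^-|^2d\mu,\label{asd}\\
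\int|P\xi|^2d\mu\ge\int\langle r\xi,\xi\rangle\,d\mu .\label{boch}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{tors}, $(D\xi)^+=P\xi$. Integrating
$d(\bar\xi\wedge D\xi)=\overline{D\xi}\wedge D\xi+i\bar\xi\wedge\xi\wedge\rho$
and using \eqref{alg} therefore gives \eqref{asd}. The Bochner-Kodaira formula for $(0,1)$-forms with values in $\Lambda^{0,2}=K^{-1}$ reads
$$\|\bar\partial\xi\|^2+\|\bar\partial^*\xi\|^2=\|\nabla^{0,1}\xi\|^2+2\int\langle r\xi,\xi\rangle\,d\mu,$$
and together with \eqref{comp} this gives \eqref{boch}.
\end{proof}

\begin{prop}\label{csck}
Every cscK metric on a rational or ruled surface is nondegenerate.
\end{prop}

\begin{proof}
Here we may take $f=1$. If $L\xi=0$, then $(D\xi)^-=0$ by \eqref{asd}. The section $\gamma=\bar\xi\otimes\Phi$ of $\Omega^1\otimes K$ thus satisfies $\bar\partial\gamma=\omega\otimes\eta$ for some section $\eta$ of $K$. Applying $\bar\partial$ again gives $\omega\wedge\bar\partial\eta=0$, so $\eta$ is holomorphic.

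A general point of $M$ lies on a smooth rational curve of non-negative self-intersection. On this curve $K$ has negative degree, and $\Omega^1\otimes K$ is an extension of line bundles of negative degree. Neither bundle therefore has a non-zero holomorphic section. Hence $\eta=0$, so $\gamma$ is holomorphic, and so $\gamma=0$.
\end{proof}

If $h_0$ is instead a conformally K\"ahler Einstein metric of positive scalar curvature, then the K\"ahler metric has $s>0$ and $M$ is a del Pezzo surface \cite{der,lebharm}. Thus $V=s/4>0$, and $h_0$ is again nondegenerate. Since $b_+=1$ in both cases, Theorem \ref{B} follows from Proposition \ref{open}.

\begin{proof}[Proof of Theorem \ref{D}]
Since $\pi_2(M)\neq0$ and $\pi_1(M)$ is infinite, a locally symmetric K\"ahler metric on $M$ is locally the product of a round sphere and a surface of constant curvature $\le0$. As $\pi_1(M)$ is torsion-free, this displays $M$ as a flat $S^2$-bundle over a Riemann surface $\Sigma$. Such a metric is cscK for both orientations.

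The set of these metrics is closed, because a smooth limit still has parallel curvature and a parallel self-dual $2$-form. To show that it is open, let $h_0$ be one of them, scaled so that its sphere factor has radius $1$, and let $h$ be a nearby Einstein-Maxwell metric. By Propositions \ref{open} and \ref{csck}, $h=f^{-2}g$ with $(g,J)$ K\"ahler. As a small deformation of $(M,J_0)$, the surface $(M,J)$ is a holomorphic $\CP_1$-bundle over a curve of positive genus \cite{bpv,kur}.

Suppose that $f$ is not constant. The holomorphic Killing field $X=J\nabla f$ has zeros, and so is tangent to the fibers. It is thus a holomorphic section of a bundle of trace-free $2\times2$ matrices, and its determinant is constant. This constant is non-zero, since a non-zero Killing field on a $2$-sphere has two distinct zeros. Hence $(M,J)=\mathbb P(\mathcal O\oplus\mathcal L)$ for some line bundle $\mathcal L$, and $X$ rotates the fibers.

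We claim that $\deg\mathcal L=0$. Let $\sigma$ and $\sigma'$ be the area forms of the sphere and surface factors of $h_0$. Since $[\sigma]^2=0$ and a fiber has area $4\pi$, any section $C$ has $\int_C\sigma=2\pi\,C\cdot C$, while $\int_C\sigma'=\operatorname{Area}(\Sigma)$. The form $\sigma+\sigma'/\operatorname{Area}(\Sigma)$ is positive on $J_0$-complex lines, and so on $J$-complex lines if $h$ is close to $h_0$. A holomorphic section of $(M,J)$ therefore has $2\pi\,C\cdot C+1>0$. As there are holomorphic sections of self-intersection $\pm\deg\mathcal L$, the claim follows.

Thus $\mathcal L$ is unitarily flat, and the K\"ahler class of $g$ contains an $X$-invariant metric $g'$ which is locally a product of surfaces of constant curvature. Let $f'$ be the potential of $X$ for $g'$ which has the same mean as $f$, and put $h'=f'^{-2}g'$. By Apostolov and Maschler \cite[Lemma 1 and Corollary 1]{am}, $f'$ is positive, and the covariance of $s_{h'}$ and $f'$ with respect to the measure $f'^{-5}d\mu_{g'}$ is the same for all $X$-invariant metrics in the class. It is therefore zero, because $s_h$ is constant.

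After rescaling, the sphere factor of $g'$ has radius $1$, so that $s_{g'}\le2$, and $f'=1+\epsilon z$ for a height function $z$ and some $\epsilon\in(0,1)$. With $\Delta$ the positive Laplacian,
$$s_{h'}=f'^2s_{g'}-6f'\Delta f'-12|df'|^2=s_{g'}f'^2-12f'+12(1-\epsilon^2).$$
This is a strictly decreasing function of $f'\in(0,2)$, so the covariance is negative. This contradiction shows that $f$ is constant.

The same argument applies to the opposite orientation. Hence $h$ is K\"ahler for both orientations, and is locally a product of surfaces. Since $b_\pm=1$, the forms $F^\pm$ are parallel. By \eqref{em} and the constancy of $s_h$, both factors then have constant curvature, and $h$ is locally symmetric.
\end{proof}

\section{Solutions on $S^2\times S^2$}

Up to scale, the non-K\"ahler solutions of \cite{leb14} are the metrics $h=x^{-2}g$ of constant scalar curvature with
\begin{equation}\label{prod}
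g=g_{S^2}+\frac{dx^2}{\Theta(x)}+\Theta(x)\,d\vartheta^2,\qquad 0<a\le x\le b .
\end{equation}
Here $g_{S^2}$ is the unit sphere, and $\Theta(a)=\Theta(b)=0$, $\Theta'(a)=-\Theta'(b)>0$. Let us put these metrics in a convenient form. Since
$$s_h=x^2(2-\Theta'')+6x\Theta'-12\Theta$$
is constant, $\Theta=Ax^4+Bx^3+x^2+C$. The boundary conditions make this polynomial symmetric about $(a+b)/2$. Rescale $x$ so that $a+b=1$. Then $\Theta$ is a polynomial in $x(1-x)$, and hence
\begin{equation}\label{theta}
\Theta=x^2(1-x)^2-c^2,\qquad c=ab\in\left(0,\tfrac14\right).
\end{equation}
The angle $\vartheta$ has period $4\pi/\Theta'(a)$, so the second factor has area $2\pi/c$. As $c\to\frac14$, this factor converges smoothly to a round sphere of area $8\pi$, and $x\to\frac12$.

\begin{prop}\label{rn}
The solutions given by \eqref{prod} and \eqref{theta} are all nondegenerate.
\end{prop}

\begin{proof}
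We have $s=2-\Theta''=12x(1-x)$. By \eqref{pot}, the eigenvalue of $\mathring r_h$ along the first factor is
$$\frac12+\frac{\Theta''}4-\frac{\Theta'}{2x}=x^2 .$$
So if $p$ and $q$ are the components of $\xi$ along the first and second factors,
$$\langle V\xi,\xi\rangle=(3x-4x^2)|p|^2+(3x-2x^2)|q|^2 .$$
The first coefficient is negative for $x>\frac34$, so we must use the derivative terms. By \eqref{comp},
\begin{align*}
|P\xi|^2&\ge\tfrac12|\nabla_{\bar1}q-\nabla_{\bar2}p|^2+\tfrac12|\nabla_1p+\nabla_2q|^2\\
&\ge\tfrac12|\nabla_1p|^2+\tfrac12|\nabla_{\bar1}q|^2
+\operatorname{Re}\left(\nabla_1p\,\overline{\nabla_2q}-\nabla_{\bar2}p\,\overline{\nabla_{\bar1}q}\right).
\end{align*}
Covariant derivatives along different factors commute, and $x$ is constant along the first factor. Two integrations by parts therefore give
$$\int x^{-1}\left(\nabla_1p\,\overline{\nabla_2q}-\nabla_{\bar2}p\,\overline{\nabla_{\bar1}q}\right)d\mu
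=\int\nabla_{\bar2}(x^{-1})\,p\,\overline{\nabla_{\bar1}q}\,d\mu .$$
Since $|\nabla_{\bar2}x|^2=\Theta/2\le x^2(1-x)^2/2$, the last integrand has modulus at most
$$x^{-1}\left(\tfrac14(1-x)^2|p|^2+\tfrac12|\nabla_{\bar1}q|^2\right).$$
Finally, on each copy of the unit sphere, $p$ is a section of $(T^{1,0}S^2)^{\otimes2}$. Thus $\int_{S^2}|\nabla_1p|^2=\int_{S^2}(|\nabla_{\bar1}p|^2+2|p|^2)$. Combining these facts, we obtain
$$Q(\xi)\ge\int x^{-1}\left[\tfrac14(1-x)(3+17x)|p|^2+x(3-2x)|q|^2\right]d\mu .$$
As $0<x<1$, this is positive unless $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\mathscr K$ be the set of metrics homothetic to a product of round spheres or to one of the above solutions. Its image in $\mathscr M(S^2\times S^2)$ is connected, since the second arc tends to a product as $c\to\frac14$.

By Propositions \ref{csck} and \ref{rn}, each $h_0\in\mathscr K$ is nondegenerate. A nearby Einstein-Maxwell metric $h$ thus has the form $f^{-2}g$ of Proposition \ref{open}, with $J$ near $J_0$. Since $H^1(\CP_1\times\CP_1,T^{1,0})=0$, the surface $(M,J)$ is biholomorphic to $\CP_1\times\CP_1$ \cite{kur}. Lahdili \cite[Corollary 1]{lah}, building on \cite{am,fo}, has shown that every solution of this form on $\CP_1\times\CP_1$ is homothetic to a product of round spheres or to one of the metrics of \cite{leb14}. Hence $h\in\mathscr K$, and $\mathscr K$ is open.

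Now suppose that $h_j\in\mathscr K$ converges to a metric $h$. The suitably normalized self-dual harmonic classes of the $h_j$ converge to that of $h$, which has positive square. The ratio of the areas of the two K\"ahler factors therefore stays bounded away from $0$ and $\infty$. In particular, $c$ stays away from $0$. So the $h_j$ remain in a compact part of the two arcs, and $h$ is homothetic to a metric in that part. Thus $\mathscr K$ is closed, and its image is a component.

The metrics of Proposition \ref{rn} have $\mathring r_h\ne0$, so the only Einstein metric in $\mathscr K$ is the standard one. Lastly, because $b_\pm=1$, a metric can be conformally K\"ahler for at most one pair $\pm J$ in each orientation. For a metric in $\mathscr K$, both orientations give $\CP_1\times\CP_1$. Hence $\mathscr K$ contains no conformally K\"ahler metric on $\Sigma_k$ with $k>0$.
\end{proof}

\section{The Hirzebruch Surfaces Revisited}

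The solutions of \cite{leb15} on $\Sigma_k$ are $h=x^{-2}g$, where
$$g=\frac{dx^2}{\Theta}+\Theta\,\sigma_3^2+2t(\sigma_1^2+\sigma_2^2),\qquad
\Theta=\frac{2\Psi}t,\qquad t=x+\alpha,$$
and the $\sigma_j$ are the standard left-invariant forms on $S^3$. After rescaling, $x$ ranges over $[1,z]$ for some $z>1$, and
\begin{align*}
\Psi&=\frac{(z-x)(x-1)}{z-1}\big[kt+E(z-x)(x-1)\big]\\
&=\mathfrak Ax^4+\mathfrak Bx^3+x^2+\mathfrak C\left(x+\tfrac\alpha2\right),
\qquad E=\frac{k\alpha-(k+1)-(k-1)z}{1+4z+z^2}.
\end{align*}
The first family has $\alpha=-z/(1+z)$. Its parameter $z$ labels the rays of the K\"ahler cone, and $u/v=z^2$ when $k=1$. The second family has $k=1$, $z\neq3$ and $\alpha=-4z/(1+z)^2$.

The scalar curvature of $g$ is $s=2(2-\Psi'')/t$, and its Ricci eigenvalue in the horizontal directions is $r_2=2/t-\Psi'/t^2$. The vertical and horizontal eigenvalues of $\nabla dx$ are $\Theta'/2$ and $\Theta/(2t)$. By \eqref{pot}, the vertical eigenvalue of $\mathring r_h$ is therefore
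$$\frac s4-r_2+\frac1x\left(\frac{\Theta'}2-\frac\Theta{2t}\right)=\frac{\mathfrak e\,x^2}{t^2},
\qquad \mathfrak e:=\mathfrak B-2\alpha\mathfrak A .$$
Since $s/4=-3x(2\mathfrak At+\mathfrak e)/t$, the eigenvalues of $V$ are $xt^{-2}B_\pm$, where
\begin{equation}\label{Bpm}
B_\pm=-6\mathfrak At^2-\mathfrak e\,(3t\pm x).
\end{equation}

\begin{prop}\label{one}
On $\Sigma_1$, the first family is nondegenerate for $1<z\le3$, and the second family is nondegenerate for $z>3$.
\end{prop}

\begin{proof}
It suffices to show that $B_\pm>0$ for $x>1$. When $k=1$, we have $(z-1)\mathfrak A=E$ and $(z-1)\mathfrak B=-1-2(1+z)E$.

For the first family, $(\mathfrak A,\mathfrak e)$ is then a positive multiple of
$$\big(-(2+3z)(1+z),\ 3+4z-z^4\big).$$
In terms of $y=(1+z)t\in[1,z^2]$, it follows that $B_\pm$ is a positive multiple of
$$\hat B_\pm=6(2+3z)y^2-(3+4z-z^4)\big(3y\pm(y+z)\big).$$
Note that $3+4z-z^4<6$ for $z>1$. If $\mathfrak e\ge0$, then
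$$\hat B_-\ge\hat B_+>6\left[(2+3z)y^2-4y-z\right]\ge12(z-1)y^2>0 .$$
If $\mathfrak e<0$, then $\hat B_+>\hat B_-$, and $\hat B_-$ is strictly increasing in $y$, with
$$\hat B_-\big|_{y=1}=(3-z)(z^4+z^3+3z^2+5z+2)\ge0 .$$

For the second family, $(\mathfrak A,\mathfrak e)$ is a positive multiple of
$$\big(-2(1+z)^2,\ -(z-1)^3(z+3)\big).$$
So again $B_+>B_-$, and $B_-$ is increasing in $x$. At $x=1$ we have $t=(z-1)^2/(z+1)^2$, and \eqref{Bpm} makes $B_-$ a positive multiple of $(z-1)^3(z-3)$.
\end{proof}

By \cite[\S4]{leb15}, each member of the second family with $z<3$ is homothetic, by an orientation-reversing map, to one with $z>3$. Parts (i) and (ii) of Theorem \ref{E} thus follow from Propositions \ref{open} and \ref{one}.

\begin{prop}\label{generic}
For each $k\ge1$, the first family on $\Sigma_k$ is nondegenerate for all $z$ outside a closed discrete subset of $(1,\infty)$.
\end{prop}

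\begin{proof}
Set $\delta=z-1$, and let $\delta\to0$. Then $t\to\frac12$ and $E$ stays bounded, so
$$\Psi=O(\delta),\qquad\Psi'=O(1),\qquad s=4k/\delta+O(1).$$
Thus $d\log f$ and $\nabla df$ are bounded, and the Ricci eigenvalues of $g$ are $s/2+O(1)$ and $O(1)$. By \eqref{pot}, $V=s/2-r+O(1)$. Writing $\eta=f^{-1/2}\xi$, we have $f^{-1}|P\xi|^2\ge\frac12|P\eta|^2-C|\eta|^2$. Applying \eqref{boch} to $\eta$ now gives
$$Q(\xi)\ge\int\left\langle\left(\tfrac s2-\tfrac r2-C'\right)\eta,\eta\right\rangle d\mu
\ge\left(\frac k\delta-C''\right)\int|\eta|^2d\mu,$$
with constants independent of $\delta$. The solutions with $z$ near $1$ are therefore nondegenerate.

Next, place all the solutions on one manifold by using the coordinate $y=(x-1)/\delta\in[0,1]$. With $\phi=1+E\delta^2y(1-y)/(kt)$, we have
$$g=\frac\delta{2k}\left[\frac{dy^2}{y(1-y)\phi}+y(1-y)\phi\,(2k\sigma_3)^2\right]+2t(\sigma_1^2+\sigma_2^2).$$
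Because $\phi-1$ is divisible by $y(1-y)$, this is a combination of fixed smooth tensors with coefficients real-analytic in $(y,z)$. The same is true of $\omega$ and $f$. Near any value of $z$, we may identify the bundles $\mathbb E$ by projection, and $L$ then becomes a real-analytic family of Fredholm operators of index zero.

The set where $\ker L\ne0$ is consequently given locally by the vanishing of an analytic determinant. Since $(1,\infty)$ is connected, this closed set is either discrete or the whole interval, and the first part of the proof excludes the latter.
\end{proof}

Together with Proposition \ref{open}, this proves part (iii) of Theorem \ref{E}.

\end{document}
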